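\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\Link}{\operatorname{Link}}
\newcommand{\Cliq}{\operatorname{Cliq}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}

\begin{document}
\title{Hilbert transforms on graph products and lacunary Schur multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert transforms, graph products of von Neumann algebras, Cotlar identities, Schur multipliers, $\sigma(p)$ sets}
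\subjclass[2020]{Primary: 46L07, 46L52; Secondary: 46L54}

\begin{abstract}
We determine the graphs for which the Hilbert transforms on graph products of finite von Neumann algebras are bounded on $L_p$, with operator coefficients, for all $1<p<\infty$. For uniformly nontrivial vertex algebras, this happens exactly when all bounded Schur multipliers supported on the edges have the same property. The equivalence holds for each single exponent $p\ge5/2$, and for each $p>2$ if the chromatic number is finite. As a consequence, the theorem of Lu and Xia for graphs of bounded degree holds for arbitrary vertex algebras, for arbitrary signs and in completely bounded norm. It also extends to forests and planar graphs. We exhibit a right-angled Coxeter group whose Hilbert transforms are all completely bounded precisely when $4/3\le p\le4$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of M.~Riesz, the Hilbert transform $H$ is bounded on $L_p(\mathbb R)$ for $1<p<\infty$. Cotlar \cite{Cot} derived this from the identity
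\[
(Hf)^2=f^2+2H(f\,Hf),
\]
which turns a bound on $L_p$ into a bound on $L_{2p}$. Mei and Ricard \cite{MR} found a version of the identity for amalgamated free products of finite von Neumann algebras. They deduced that sorting reduced words by their first letter is a completely unconditional decomposition of $L_p$. Their method has since been developed into a multiplier theory for free products \cite{MRX} and extended to groups acting on tree-like structures \cite{GPX}.

Lu and Xia \cite{LX} recently took up the question for graph products, where a word may have several first letters. The aim of this paper is to identify the property of the graph on which the answer depends.

\subsection*{Graph products of von Neumann algebras}
Let $\Gamma$ be a simplicial graph with vertex set $V$, and write $s\sim t$ for adjacent vertices. Let $\Cliq(\Gamma)$ be the set of its finite cliques, including $\emptyset$. The right-angled Coxeter group $W_\Gamma$ is generated by involutions $s\in V$, with $st=ts$ for $s\sim t$. The letters that can begin a reduced expression of $g\in W_\Gamma$ form a clique $I(g)$.

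Given finite von Neumann algebras $(\M_s,\varphi_s)_{s\in V}$ with normal faithful tracial states, let $(\M_\Gamma,\tau)$ be their graph product in the sense of Caspers and Fima \cite{CF}. If $s_1\cdots s_n$ is a reduced expression of $g$ and $a_i\in\M_{s_i}\cap\ker\varphi_{s_i}$, then $a_1\cdots a_n$ is a \emph{reduced operator of type $g$}. Let $\F_g$ be the span of these operators, with $\F_e=\mathbb C1$.

\subsection*{Hilbert transforms on graph products}
For a bounded function $m:\Cliq(\Gamma)\to\mathbb C$, put
\[
H_mx=m(I(g))\,x\qquad(x\in\F_g).
\]
The Hilbert transforms of \cite{LX} are the maps $H_\varepsilon$ with $\varepsilon$ taking values in $\{\pm1\}$. Their right-handed versions $x\mapsto H_m(x^*)^*$ have the same norms and need no separate treatment.

Theorem B of \cite{LX} states that $H_\varepsilon$ is bounded on $L_p(\M_\Gamma)$, $1<p<\infty$, under three hypotheses: the degrees of $\Gamma$ are bounded; the $\M_s$ are finite dimensional, with $\sup_s\|\mathrm{id}:L_2(\M_s)\to\M_s\|<\infty$; and the signs satisfy certain compatibility relations. Complete boundedness is obtained there for finite graphs, with a constant depending on the size of the graph.

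We measure these operators by
\[
h_p(\M_\Gamma)=\sup\big\{\|\mathrm{id}_{\N}\otimes H_m\|_{L_p(\N\bar\otimes\M_\Gamma)\to L_p(\N\bar\otimes\M_\Gamma)}:\ \|m\|_\infty\le1,\ \N\text{ a finite von Neumann algebra}\big\}.
\]
This dominates the completely bounded norms, which correspond to matrix algebras $\N$. By duality, $h_p=h_{p'}$.

\subsection*{Main results}
Let $\kappa_p(\Gamma)$ be the least $\kappa\in[0,\infty]$ such that
\[
\big\|[\phi(s,t)x_{st}]\big\|_p\le\kappa\,\big\|[x_{st}]\big\|_p
\]
for all finitely supported matrices $[x_{st}]_{s,t\in V}$ over any finite von Neumann algebra $\N$, and all $\phi$ with $|\phi|\le1$ and $\phi(s,t)=0$ unless $s\sim t$. If only matrix algebras $\N$ are allowed and $p>2$, finiteness of this constant means that $\{(s,t):s\sim t\}$ is a \emph{complete $\sigma(p)$ set} in the sense of Harcharras; see \cite[Section 4]{Har} and \cite[Sections 2--3]{HNO}.

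For the converse direction the vertex algebras must not degenerate to $\mathbb C$. We use the condition
\begin{equation}\label{ND}\tag{ND}
\text{for some $\eta>0$, each $\M_s$ contains $a_s$ with }\varphi_s(a_s)=0,\quad\|a_s\|\le1,\quad\|a_s\|_2\ge\eta.
\end{equation}
It holds for algebras of nontrivial groups, and for nontrivial algebras satisfying the hypothesis of \cite{LX}.

\begin{mainthm}\label{A}
Let $\Gamma$ be a simplicial graph and $2<p<\infty$.
\begin{enumerate}
\item[(i)] Suppose that $\kappa_p(\Gamma)<\infty$, and that either $p\ge5/2$ or $\Gamma$ has finite chromatic number $\chi$. Then, for arbitrary vertex algebras, $h_p(\M_\Gamma)\le C$, where $C$ depends only on $p$, on $\kappa_p(\Gamma)$ and, if $p<5/2$, on $\chi$.
\item[(ii)] If \eqref{ND} holds, then $\kappa_p(\Gamma)\le4\eta^{-4}h_p(\M_\Gamma)$.
\end{enumerate}
If the vertex algebras are Connes embeddable, both statements remain true when $\N$ is restricted to matrix algebras in the definitions of $h_p$ and $\kappa_p$.
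\end{mainthm}

Thus, for embeddable vertex algebras satisfying \eqref{ND} and $p$ as in (i), all $H_\varepsilon$ are completely bounded on $L_p$ if and only if the edges form a complete $\sigma(p)$ set (see Remark \ref{Baire} for uniformity in $\varepsilon$). When all exponents are considered together, no restriction on the graph remains.

\begin{mainthm}\label{B}
Under \eqref{ND}, one has $h_p(\M_\Gamma)<\infty$ for all $1<p<\infty$ if and only if $\kappa_p(\Gamma)<\infty$ for all $2<p<\infty$.

Moreover, suppose that each finite subgraph of $\Gamma$ can be oriented with out-degrees at most $N$. Then, for arbitrary vertex algebras and every bounded $m$,
\[
\|H_m\|_{\mathrm{cb}(L_p(\M_\Gamma))}\le C(p,N)\,\|m\|_\infty,\qquad1<p<\infty.
\]
\end{mainthm}

The second statement applies to graphs of degree at most $N$, to forests and to planar graphs. It removes the last two hypotheses of \cite[Theorem B]{LX}, weakens the first, and upgrades the conclusion to complete boundedness. The next result shows that the range of exponents can be a proper interval, and that a bound on the size of cliques is not enough even with scalar coefficients.

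\begin{mainthm}\label{C}
\begin{enumerate}
\item[(i)] If $\Gamma$ has no cycle of length four, then $h_p(\M_\Gamma)<\infty$ for $4/3\le p\le4$. Let $\Gamma$ be the disjoint union of the incidence graphs of the projective planes over the finite prime fields, and assume \eqref{ND}. Then for every other $p\in(1,\infty)$ some $H_\varepsilon$ is not completely bounded on $L_p(\M_\Gamma)$.
\item[(ii)] Let $\Gamma$ be the complete bipartite graph with two countably infinite sides. For every $p\in(1,\infty)\setminus\{2\}$, some $H_\varepsilon$ is unbounded on $L_p(\mathcal LW_\Gamma)$.
\end{enumerate}
\end{mainthm}

We do not know whether Theorem \ref{A}(i) holds when $2<p<5/2$ and the chromatic number is infinite; see Remark \ref{gap}.

The proof builds on \cite{MR}. Our Cotlar identity, paraproduct decomposition and length reduction inequality are graph versions of those in \cite[Section 3]{MR}, and length reduction goes back to \cite{JPX}. Mei and Ricard also showed that signs depending on the first two letters of a free word need not give completely bounded maps, which is the phenomenon behind Theorem \ref{A}(ii). The argument here has two further steps. In Section \ref{sec:cotlar}, the failure of the Cotlar identity is located on the edges of $\Gamma$ and absorbed by positivity. In Section \ref{sec:stein}, we prove a Stein-type inequality for the conditional expectations onto links, by an induction that reveals one new vertex at a time and stops because $\Gamma$ has no large complete bipartite subgraph. Theorems \ref{B} and \ref{C} are proved in Section \ref{sec:appl}.

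\section{Preliminaries}

\subsection*{Reduced words and reduced operators}
For $S\subseteq V$, let $\Link(S)$ be the set of vertices adjacent to all elements of $S$, with $\Link(\emptyset)=V$. Two reduced expressions of $g\in W_\Gamma$ differ by swaps of consecutive commuting letters, so the set $\supp g$ of their letters is well defined. A product in $W_\Gamma$ is called \emph{reduced} if the lengths add. The product $gh^{-1}$ is reduced unless $g$ and $h$ have reduced expressions with the same last letter.

We use the following facts from \cite{CF}. The algebras $\M_s$ and $\M_t$ commute for $s\sim t$. The spaces $\F_g$ are orthogonal in $L_2$, and their sum $\F$ is a $*$-algebra which is dense in $L_r(\M_\Gamma)$ for $r<\infty$. For $\Omega\subseteq V$, the algebra $\M_\Omega$ generated by $(\M_s)_{s\in\Omega}$ is the graph product over the induced subgraph. The trace-preserving conditional expectation $E_\Omega$ onto it fixes $\F_g$ if $\supp g\subseteq\Omega$, and annihilates $\F_g$ otherwise.

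\subsection*{Noncommutative $L_p$-spaces}
We refer to \cite{PX} for duality, H\"older's inequality and complex interpolation. The noncommutative Khintchine inequality \cite{LP,LPP} states that for independent signs $\varepsilon_k$ and $2\le r<\infty$,
\begin{equation}\label{Kh}
\Big(\mathbb E\Big\|\sum_k\varepsilon_kx_k\Big\|_r^r\Big)^{1/r}\simeq_r\max\Big\{\Big\|\sum_ke_{k1}\otimes x_k\Big\|_r,\ \Big\|\sum_ke_{1k}\otimes x_k\Big\|_r\Big\}.
\end{equation}

An element of $\F$ involves finitely many vertices, and neither $\kappa_p$ nor $\chi$ increases on passing to an induced subgraph. It therefore suffices to prove Theorem \ref{A}(i) for finite graphs. Until that proof is complete we adopt the following conventions.

\emph{The set $V$ is finite, $2<p<\infty$, and $\kappa\ge\max\{1,\kappa_p(\Gamma)\}$. Constants in $\lesssim$ depend only on $p$, on $\kappa$ and, if $p<5/2$, on $\chi$.} We fix a coefficient algebra $\N$. A \emph{matrix} is a finite rectangular matrix with entries in the algebraic tensor product $\N\otimes\F$, and norms are taken with the unnormalized matrix trace. Maps on $\F$ act entrywise and trivially on $\N$. Rows and columns will often carry labels, which may repeat. A Schur multiplier whose symbol depends only on the labels is estimated by grouping equal labels into blocks.

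\subsection*{Schur multipliers supported on edges}

\begin{lem}\label{schur}
\begin{enumerate}
\item[(i)] There is $\nu=\nu(p,\kappa)$ such that $|\Link(S)|<\nu$ whenever $|S|=\nu$. In particular, cliques have at most $\omega:=2\nu$ vertices.
\item[(ii)] Let $n,k\le\omega$. Label the rows by tuples $\bs\in V^n$ and the columns by tuples $\bt\in V^k$. Suppose that $|c(\bs,\bt)|\le1$, and that $c(\bs,\bt)=0$ unless $s_a\sim t_b$ for all $a,b$. Then the Schur multiplier $c$ has norm $\lesssim1$ on $L_p$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that two sets of $\nu$ vertices are completely joined. The Fourier matrix $[e^{2\pi ijl/\nu}]_{j,l\le\nu}$ has $p$-norm $\nu^{1/2+1/p}$. A unimodular Schur multiplier sends it to the all-ones matrix, of $p$-norm $\nu$. Hence $\nu^{1/2-1/p}\le\kappa$, which is false for large $\nu$.

(ii) The case $nk=0$ is trivial. Otherwise, the projection onto the pattern $\{(\bs,\bt):s_a\sim t_b\text{ for all }a,b\}$ is a product of $nk$ multipliers of norm at most $\kappa$. So let $x=[x_{\bs\bt}]$ be supported on this pattern. Multiplying each block by $\prod_{a,b}\varepsilon^{ab}(s_a,t_b)$, with arbitrary signs $\varepsilon^{ab}(s,t)$, changes $\|x\|_p$ by a factor between $\kappa^{-nk}$ and $\kappa^{nk}$. Take independent signs and apply \eqref{Kh} once for each pair $(a,b)$. This gives $\|x\|_p\simeq\max_J\|x^J\|_p$. Here $J$ runs over the sets of pairs $(a,b)$, and $x^J$ is obtained by appending $(s_a,t_b)$ to the row index of $x_{\bs\bt}$ if $(a,b)\in J$, and to its column index otherwise.

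If every $b$ occurs in a pair of $J$, the new row index determines $(\bs,\bt)$. If some $b$ does not, the new column index determines $(\bs,\bt)$. In both cases $c$ acts on $x^J$ as multiplication by a diagonal contraction.
\end{proof}

The next lemma says that a positive matrix cannot be concentrated on the edges.

\begin{lem}\label{pos}
Let $G=[G_{st}]_{s,t\in U}$ be a positive block matrix, where $U\subseteq V$, and let $G_E=[1_{s\sim t}G_{st}]$. Then $\|G\|_p\lesssim\|G-G_E\|_p$.
\end{lem}

\begin{proof}
Let $P_t$ be the projection onto the block $t$, and put $\beta=(\sum_t\|GP_t\|_p^p)^{1/p}$. Insert random signs on the edges and apply \eqref{Kh}. Since $\sum_{s\sim t}G_{st}^*G_{st}\le(G^2)_{tt}$ and $G=G^*$, we get $\|G_E\|_p\lesssim\beta$.

We bound $\beta$ by an interpolation inequality similar to one used by Junge and Xu \cite{JX}. Put $\gamma=(\sum_t\|G_{tt}\|_p^p)^{1/p}\le\|G-G_E\|_p$. The analytic function $z\mapsto(G^zP_t)_t$ has norm $\gamma^{1/2}$ in $\ell_{2p}(L_{2p})$ on $\operatorname{Re}z=1/2$, and norm $\|G\|_p^{p/2}$ in $\ell_2(L_2)$ on $\operatorname{Re}z=p/2$. The three lines theorem at $z=1$ gives $\beta\le\gamma^\sigma\|G\|_p^{1-\sigma}$, with $\sigma=\frac{p-2}{2(p-1)}>0$. Therefore
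\[
\|G\|_p\lesssim\|G-G_E\|_p+\|G-G_E\|_p^\sigma\|G\|_p^{1-\sigma},
\]
and the lemma follows.
\end{proof}

\section{Cotlar identities and column estimates on graph products}\label{sec:cotlar}

\subsection{Relative first letters}
Call a triple $(g,h,f)$ in $W_\Gamma$ \emph{admissible} if there are reduced products
\[
g=ukw,\qquad h=vkw,\qquad f=ukv^{-1},
\]
where $k$ is a product of distinct commuting letters. Then $f^{-1}=vku^{-1}$.

\begin{lem}\label{tripod}
If $a\in\F_g$ and $b\in\F_h$, then $ab^*$ lies in the sum of those $\F_f$ for which $(g,h,f)$ is admissible.
\end{lem}

\begin{proof}
We may assume that $a$ and $b$ are reduced operators, and we use induction on the sum of their lengths. If $gh^{-1}$ is reduced, take $k=w=e$. Otherwise there are reduced products $g=g's$ and $h=h's$. Write $a=a'a_s$ and $b=b'b_s$ accordingly. With $c=a_sb_s^*-\varphi_s(a_sb_s^*)1$,
\[
ab^*=\varphi_s(a_sb_s^*)\,a'b'^*+(a'c)\,b'^*.
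\]
For the first term, apply the induction hypothesis to $(g',h')$ and replace $w$ by $ws$. For the second term, it gives $g=ukw$, $h'=vkw$ and $f=ukv^{-1}$. The last occurrence of $s$ in $ukw$ is followed only by neighbours of $s$. It cannot lie in $kw$, because $h's$ is reduced. So $u=u's$, and $s$ is adjacent to every letter of $kw$. Then $g=u'(sk)w$, $h=v(sk)w$ and $f=u'(sk)v^{-1}$.
\end{proof}

\begin{defn}
Fix $U\subseteq V$ and put $\Omega=V\setminus U$. For $t\in U$, let $U_t=U\setminus\Link(t)$, so that $t\in U_t$. Set $\lambda_t(g)=1$ if a reduced expression of $g$ has a letter in $U_t$ and the first such letter is $t$. Set $\lambda_t(g)=0$ otherwise. Let $\Lambda_t$ be the projection that multiplies $\F_g$ by $\lambda_t(g)$. For a clique $K\subseteq U$, put
\[
\Lambda_K=\prod_{t\in K}\Lambda_t,\qquad R_K(x)=\Lambda_K(x^*)^*,\qquad x_K=\Lambda_Kx.
\]
We abbreviate $\{t\}$ to $t$ in subscripts. When $U=V$, we write $L_K$ for $\Lambda_K$.
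\end{defn}

Since $t$ commutes with no other letter of $U_t$, the value $\lambda_t(g)$ does not depend on the expression. The set $\{t\in U:\lambda_t(g)=1\}$ is a clique. It contains $I(g)\cap U$, and it contains the first letter from $U$ in any reduced expression of $g$. For $U=V$ it equals $I(g)$.

\subsection{Cotlar identities}
In the following, $K$ and $K'$ run over the cliques in $U$, including $\emptyset$.

\begin{prop}\label{cotlar}
Let $x,y$ be matrices with the same number of columns, and let $t,t'\in U$.
\begin{enumerate}
\item[(i)] The defect
\[
D_{tt'}=x_ty_{t'}^*-\Lambda_t(xy_{t'}^*)-R_{t'}(x_ty^*)+\Lambda_tR_{t'}(xy^*)
\]
vanishes if $t\ne t'$ and $t\not\sim t'$. Moreover, $D_{tt}=E_{V\setminus U_t}(x_ty_t^*)=E_{V\setminus U_t}(x_ty^*)$.
\item[(ii)] $E_\Omega(xy^*)=\sum_{K,K'}(-1)^{|K|+|K'|}\Lambda_KR_{K'}(x_Ky_{K'}^*)$.
\item[(iii)] With $\Phi_t(x,y)=\Lambda_t\big((x-x_t)y^*\big)$, one has $\sum_{K'}(-1)^{|K'|}R_{K'}\Phi_t(x,y_{K'})=0$.
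\end{enumerate}
\end{prop}

\begin{proof}
Let $x$ and $y$ have types $g$ and $h$. Each expression multiplies the component of $xy^*$ of type $f$ by a scalar. By Lemma \ref{tripod}, it suffices to compare these scalars for admissible triples. We use the following dichotomy. If $uk$ has a letter in $U_t$, then $\lambda_t(g)=\lambda_t(f)$. If it does not, then $\lambda_t(g)=\lambda_t(w)$ and $\lambda_t(f)=\lambda_t(v^{-1})$. The same holds with $(vk,h,f^{-1},u^{-1})$ in place of $(uk,g,f,v^{-1})$.

(i) The scalar for $D_{tt'}$ is $\Delta=(\lambda_t(g)-\lambda_t(f))(\lambda_{t'}(h)-\lambda_{t'}(f^{-1}))$. Suppose that $t\not\sim t'$ (possibly $t=t'$) and $\Delta\ne0$. Then $uk$ has no letter in $U_t$, and $vk$ has none in $U_{t'}$. As $t'\in U_t$ and $t\in U_{t'}$, we get $\lambda_{t'}(u^{-1})=\lambda_t(v^{-1})=0$. Hence $\Delta=\lambda_t(w)\lambda_{t'}(w)$. This forces $t=t'$, and then $f$ has no letter in $U_t$. Conversely, if $t=t'$ and $f$ has no letter in $U_t$, then $\lambda_t(g)=\lambda_t(h)=\lambda_t(w)=\Delta$. This proves all the assertions in (i).

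(ii) Put
\[
\alpha=\prod_{s\in U}\big(1-\lambda_s(g)\lambda_s(f)\big),\qquad\beta=\prod_{s\in U}\big(1-\lambda_s(h)\lambda_s(f^{-1})\big).
\]
If $uk$ has a letter in $U$, the first such letter makes $\alpha=0$. Likewise $\beta=0$ if $vk$ has a letter in $U$. In the remaining case $\supp f\subseteq\Omega$ and $\alpha=\beta=1$. So $\alpha\beta$ is the scalar for $E_\Omega$, and expanding the products gives (ii).

(iii) The scalar is $\lambda_t(f)(1-\lambda_t(g))\beta$. If the first two factors are nonzero, then $\lambda_t(v^{-1})=1$. So $t$ occurs in $v$, and $\beta=0$.
\end{proof}

\subsection{Column estimates}
Define the column operators
\[
Ax=A^Ux=\sum_{t\in U}e_{t1}\otimes x_t,\qquad\bA x=\sum_{K\ne\emptyset}e_{K1}\otimes x_K,
\]
and put $p_*=\max\{2p,\,p/(p-2)\}$. Note that $p_*=2p$ exactly when $p\ge5/2$.

\begin{prop}\label{column}
For every $U\subseteq V$ and $2\le r\le p_*$, one has $\|Ax\|_r\lesssim\|x\|_r$.
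\end{prop}

\begin{proof}
For $X\subseteq U$, let $A_X$ be the part of $A$ formed by the rows $t\in X$. Let $c_r(X)$ be its norm on $L_r$, over matrices of all sizes. Clearly $c_2(X)\le\omega^{1/2}$.

We first claim that for $1\le q\le\infty$,
\begin{equation}\label{diag}
\big\|\big(E_{V\setminus U_t}(x_ty_t^*)\big)_{t\in U}\big\|_{\ell_q(L_q)}\le\omega\,\|x\|_{2q}\|y\|_{2q}.
\end{equation}
For $q=1$ this follows from $\sum_t\|x_t\|_2^2\le\omega\|x\|_2^2$. By Proposition \ref{cotlar}(i), which extends to $L_2$ by continuity, $x_t$ and $x-x_t$ are orthogonal for $E_{V\setminus U_t}$. Thus $E_{V\setminus U_t}(x_tx_t^*)\le E_{V\setminus U_t}(xx^*)$, and the Cauchy--Schwarz inequality gives the case $q=\infty$. Bilinear interpolation proves the claim.

Now let $q\ge2$, $\|x\|_{2q}\le1$ and $G=(A_Xx)(A_Xx)^*=[x_tx_{t'}^*]_{t,t'\in X}$. Take $y=x$ in Proposition \ref{cotlar}(i). Then $G=B+D$, where $D=[D_{tt'}]$ and
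\[
B=A_X\big(x(A_Xx)^*\big)+\Big(A_X\big(x(A_Xx)^*\big)\Big)^*-A_X\big((A_X(xx^*))^*\big).
\]
By H\"older's inequality,
\begin{equation}\label{Best}
\|B\|_q\le2c_q(X)\|A_Xx\|_{2q}+c_q(X)^2.
\end{equation}
The matrix $D$ is supported on the edges and the diagonal, and by \eqref{diag} its diagonal has $q$-norm at most $\omega$.

Suppose first that $X$ contains no edge. Then $\|A_Xx\|_{2q}^2=\|G\|_q\le\|B\|_q+\omega$, so $c_{2q}(X)\lesssim c_q(X)+1$. Induction from $q=2$ and interpolation bound $c_r(X)$ in terms of $r$ and $\omega$ for all $2\le r<\infty$. Splitting $U$ into $\chi$ such sets proves the proposition for $p<5/2$. Splitting it into single vertices shows that $c_r(U)$ is finite in all cases.

Let now $p\ge5/2$, and take $X=U$ and $q=p$. The matrix $G-G_E$ is the sum of $B-B_E$ and the diagonal of $D$. Lemma \ref{pos} therefore gives $\|Ax\|_{2p}^2\lesssim\|B\|_p+1$. By \eqref{Best} and interpolation between $2$ and $2p$,
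\[
c_{2p}(U)\lesssim c_p(U)+1\lesssim c_{2p}(U)^{\frac{p-2}{p-1}}+1.
\]
Since $c_{2p}(U)$ is finite, it is $\lesssim1$. Interpolation finishes the proof.
\end{proof}

We record three consequences, for $2\le r\le p_*$. The rows of $\bA x$ with $|K|=k$ occur among the rows of the $k$-fold iterate $A\cdots Ax$. Hence
\begin{equation}\label{bigA}
\|\bA x\|_r\lesssim\|Ax\|_r\lesssim\|x\|_r.
\end{equation}
Selecting rows of $\bA x$, we may apply a different projection to each row $x^{(i)}$ of $x$:
\begin{equation}\label{rowdep}
\Big\|\sum_ie_{i1}\otimes\Lambda_{K(i)}x^{(i)}\Big\|_r\lesssim\|x\|_r.
\end{equation}
By duality, and by taking adjoints,
\begin{equation}\label{dual}
\Big\|\sum_{K\ne\emptyset}\Lambda_K\xi^K\Big\|_{r'}\lesssim\Big\|\sum_{K\ne\emptyset}e_{K1}\otimes\xi^K\Big\|_{r'},\qquad
\Big\|\sum_{K\ne\emptyset}R_K\xi^K\Big\|_{r'}\lesssim\Big\|\sum_{K\ne\emptyset}e_{1K}\otimes\xi^K\Big\|_{r'}.
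\end{equation}

\subsection{Length reduction}

\begin{prop}\label{reduction}
There is $\theta=\theta(p)\in(0,1]$ such that for every $U\subseteq V$, with $\Omega=V\setminus U$,
\begin{equation}\label{pert}
\|xy^*-E_\Omega(xy^*)\|_{p/2}\lesssim\big(\|Ax\|_p+\|Ay\|_p\big)^\theta\big(\|x\|_p+\|y\|_p\big)^{2-\theta}.
\end{equation}
Consequently,
\begin{equation}\label{LR}
\|y\|_p\lesssim\|E_\Omega(yy^*)\|_{p/2}^{1/2}+\|Ay\|_p.
\end{equation}
\end{prop}

\begin{proof}
Inequality \eqref{LR} follows from \eqref{pert} with $x=y$. Put $q=p/2$.

Suppose that $p\le4$. Then $q'=p/(p-2)$ lies in $[2,p_*]$. In Proposition \ref{cotlar}(ii), the term $K=K'=\emptyset$ is $xy^*$. Applying \eqref{dual} to the other terms gives
\[
\|xy^*-E_\Omega(xy^*)\|_q\lesssim\|(\bA x)y^*\|_q+\|x(\bA y)^*\|_q+\|(\bA x)(\bA y)^*\|_q.
\]
H\"older's inequality and \eqref{bigA} yield \eqref{pert} with $\theta=1$.

Suppose that $p>4$. We first show that every matrix $Z$ satisfies
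\begin{equation}\label{two}
\|Z-E_\Omega Z\|_q\lesssim\|AZ\|_q+\|A(Z^*)\|_q.
\end{equation}
By factorization and density, it suffices to pair $Z-E_\Omega Z$ with $ab^*$, where $a,b$ are matrices in the unit ball of $L_{2q'}$. This pairing equals $\langle Z,ab^*-E_\Omega(ab^*)\rangle$. By Proposition \ref{cotlar}(ii), it is a signed sum of the terms $\langle\Lambda_KR_{K'}Z,a_Kb_{K'}^*\rangle$ with $(K,K')\ne(\emptyset,\emptyset)$. Its modulus is therefore at most
\[
\|\bA Z\|_q\|\bA a\|_{2q'}+\|\bA(Z^*)\|_q\|\bA b\|_{2q'}+\big\|\bA\big((\bA(Z^*))^*\big)\big\|_q\|\bA a\|_{2q'}\|\bA b\|_{2q'}.
\]
Both $q$ and $2q'$ lie in $[2,2p]$, so \eqref{bigA} proves \eqref{two}.

It remains to estimate $A(xy^*)$, since $A(yx^*)$ is symmetric. Write $A(xy^*)=\Psi(x,y)+\Phi(x,y)$, where
\[
\Psi(x,y)=\sum_te_{t1}\otimes\Lambda_t(x_ty^*),\qquad\Phi(x,y)=\sum_te_{t1}\otimes\Phi_t(x,y).
\]
If $r,r_1\in[2,2p]$ and $1/r=1/r_1+1/p$, then \eqref{rowdep} and Proposition \ref{column} give
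\begin{equation}\label{PsiPhi}
\|\Psi(x,y)\|_r\lesssim\|Ax\|_{r_1}\|y\|_p,\qquad\|\Phi(x,y)\|_r\lesssim\|x\|_{r_1}\|y\|_p.
\end{equation}
Define $r_0\in(2,4)$ by $1/r_0=1/2-1/p$. Proposition \ref{cotlar}(iii) expresses $\Phi(x,y)$ as a signed sum of the terms $R_{K'}\Phi(x,y_{K'})$ with $K'\ne\emptyset$. By \eqref{dual} in $L_2$, \eqref{PsiPhi} and \eqref{bigA},
\[
\|\Phi(x,y)\|_2\lesssim\|\Phi(x,\bA y)\|_2\lesssim\|x\|_{r_0}\|Ay\|_p.
\]
Also $\|\Phi(x,y)\|_{2p/3}\lesssim\|x\|_{2p}\|y\|_p$ by \eqref{PsiPhi}. Fix $y$ and interpolate in $x$, with $1/p=\theta/r_0+(1-\theta)/(2p)$. Adding the estimate for $\Psi$, we obtain
\[
\|A(xy^*)\|_q\lesssim\|Ax\|_p\|y\|_p+\|x\|_p\|Ay\|_p^\theta\|y\|_p^{1-\theta}.
\]
Together with \eqref{two} and $\|Ax\|_p\lesssim\|x\|_p$, this proves \eqref{pert}.
\end{proof}

\section{A Stein-type inequality and boundedness of the Hilbert transforms}\label{sec:stein}

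\subsection{Averaging over random sets of vertices}
Suppose that the rows $i$ are labelled by sets $S(i)\subseteq V$ of size $n$. Let $P_\Omega$ be the diagonal projection onto the rows with $S(i)\subseteq\Omega$. The proof of the next lemma uses Pisier's holomorphic semigroup argument for $K$-convexity \cite{Pis}.

\begin{lem}\label{noise}
Let $1<q<\infty$, and let $X=[X_{ii'}]$ be a square matrix with $E_{S(i)\cup S(i')}X_{ii'}=0$ for all $i,i'$. Then
\[
\|X\|_q\le C(q,n)\max_{\Omega\subseteq V}\big\|P_\Omega XP_\Omega-E_\Omega(P_\Omega XP_\Omega)\big\|_q.
\]
\end{lem}

\begin{proof}
Write $S=S(i)$ and $S'=S(i')$. For $0<|\zeta|\le1$, let $M_\zeta$, $Q_\zeta$ and $N_\zeta=Q_\zeta M_\zeta$ multiply the component of type $f$ of the entry $(i,i')$ by
\[
\zeta^{|S\cup S'\cup\supp f|},\qquad\zeta^{-|S\cup S'|},\qquad\zeta^{|\supp f\setminus(S\cup S')|},
\]
respectively. We have $\zeta^{-|S\cup S'|}=\zeta^{-2n}\sum_{l=0}^n(\zeta-1)^l\binom{|S\cap S'|}{l}$. The kernel $\binom{|S\cap S'|}{l}=\sum_{|J|=l}1_{J\subseteq S}1_{J\subseteq S'}$ is positive definite with diagonal $\binom nl$. Hence $\|Q_\zeta\|\le3^n|\zeta|^{-2n}$ on $L_q$.

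Let $\Omega$ contain each vertex independently with probability $\delta\in(0,1]$. Then $M_\delta Y=\mathbb E\,E_\Omega(P_\Omega YP_\Omega)$, so $M_\delta$ is a contraction on $L_1$ and on $L_\infty$. Moreover,
\begin{equation}\label{avg}
X-N_\delta X=Q_\delta\,\mathbb E\big[P_\Omega XP_\Omega-E_\Omega(P_\Omega XP_\Omega)\big].
\end{equation}

Every $M_\zeta$ is a contraction on $L_2$. For $\sigma>0$ and $|\psi|\le\pi/2$, apply Stein's interpolation theorem to $z\mapsto M_{\exp(-\sigma e^{i\psi z})}$ on the strip $0\le\operatorname{Re}z\le1$, using $L_1$ or $L_\infty$ on the left boundary and $L_2$ on the right. It shows that $M_{e^{-w}}$ is a contraction on $L_q$ whenever $|\arg w|\le\pi/\max\{q,q'\}$. The image of this sector under $w\mapsto e^{-w}$ contains a circle $|\zeta|=\varrho$, with $\varrho=\varrho(q)\in(0,1)$. On this circle $\|N_\zeta X\|_q\le3^n\varrho^{-2n}\|X\|_q$.

By hypothesis, the polynomial $\zeta\mapsto N_\zeta X$ vanishes at $0$. The Schwarz lemma gives $\|N_\delta X\|_q\le\frac12\|X\|_q$ for $\delta=\frac12\,3^{-n}\varrho^{2n+1}$. Now apply \eqref{avg}.
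\end{proof}

\subsection{Conditional expectations onto links}

\begin{prop}\label{stein}
If the columns $j$ of $z=[z_{ij}]$ are labelled by vertices $t(j)$, then
\[
\big\|[E_{\Link(t(j))}z_{ij}]\big\|_p\lesssim\|z\|_p.
\]
\end{prop}

\begin{proof}
We prove the following statement by downward induction on $n=\nu,\dots,0$. If the rows are labelled by sets $S(i)$ of size $n$, and
\[
\tilde z_{ij}=1_{S(i)\subseteq\Link(t(j))}\,z_{ij},\qquad y_{ij}=E_{\Link(t(j))}\tilde z_{ij},
\]
then $\|y\|_p\lesssim\|z\|_p$. The case $n=0$ is the proposition.

For $n=\nu$, each row of $y$ involves fewer than $\nu$ column labels, by Lemma \ref{schur}(i). So the map $z\mapsto y$ is a sum of fewer than $\nu$ maps, each of which keeps at most one column label in each row. Such a map is a projection onto a block diagonal, followed by a conditional expectation on each block. It is therefore a contraction.

Assume the statement for $n+1$. Lemma \ref{schur}(ii) gives $\|\tilde z\|_p\lesssim\|z\|_p$. Put $X=(y-\tilde z)y^*$. The $j$-th term of
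\[
X_{ii'}=\sum_j(y_{ij}-\tilde z_{ij})y_{i'j}^*
\]
is annihilated by $E_{\Link(t(j))}$, and it is zero unless $S(i)\cup S(i')\subseteq\Link(t(j))$. Hence $X$ satisfies the hypothesis of Lemma \ref{noise}.

Fix $\Omega\subseteq V$ and let $U=V\setminus\Omega$. The nonzero rows of $A^U(P_\Omega y)$ are indexed by pairs $(s,i)$ with $s\in U$ and $S(i)\subseteq\Omega$, so $s\notin S(i)$. Since $\Lambda_sE_{\Link(t)}=0$ unless $s\sim t$, their entries are
\[
\Lambda_sy_{ij}=1_{S(i)\cup\{s\}\subseteq\Link(t(j))}\,E_{\Link(t(j))}\Lambda_sz_{ij}.
\]
The induction hypothesis and Proposition \ref{column} give $\|A^U(P_\Omega y)\|_p\lesssim\|A^Uz\|_p\lesssim\|z\|_p$. Also $\|A^U(P_\Omega\tilde z)\|_p\lesssim\|z\|_p$.

Put $\mu=\|y\|_p+\|z\|_p$. Apply \eqref{pert} to $P_\Omega(y-\tilde z)$ and $P_\Omega y$, and then apply Lemma \ref{noise}. This gives $\|X\|_{p/2}\lesssim\|z\|_p^\theta\mu^{2-\theta}$. As $yy^*=X+\tilde zy^*$, we conclude that $\mu^2\lesssim\|z\|_p^\theta\mu^{2-\theta}$, that is, $\mu\lesssim\|z\|_p$.
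\end{proof}

\subsection{Boundedness of the Hilbert transforms}
For a tuple $\bs$ of vertices, $\Link(\bs)$ denotes the link of the set of its entries.

\begin{prop}\label{main}
Let $0\le n\le\nu$, and label the rows $z^{(i)}$ of $z$ by tuples $\bs(i)$ of $n$ distinct vertices. Let $|c(\bs,K)|\le1$, with $c(\bs,K)=0$ unless $K$ is a clique contained in $\Link(\bs)$. Then the matrix $y$ with rows
\[
y^{(i)}=\sum_Kc(\bs(i),K)\,L_Kz^{(i)}
\]
satisfies $\|y\|_p\lesssim\|z\|_p$.
\end{prop}

\begin{proof}
We again use downward induction. For $n=\nu$, each row involves at most $2^\nu$ cliques, and \eqref{rowdep} applies.

Assume the statement for $n+1$. We may suppose that $c$ is supported on cliques of one size $k\le\omega$. Let $\Omega\subseteq V$ be a uniformly random subset and $U=V\setminus\Omega$. If $c(\bs,K)\ne0$, then $\bs$ and $K$ are disjoint, so the event $\{\bs\subseteq\Omega,\ K\subseteq U\}$ has probability $2^{-n-k}$. By averaging, we may therefore fix $\Omega$ and suppose that $c(\bs,K)=0$ outside this event. We estimate the two terms in \eqref{LR}.

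\smallskip
\emph{The column term.} Let $t\in U$ and $K\subseteq U$. Then $L_K\Lambda_t=0$ unless $K\cup\{t\}$ is a clique, and $L_t\Lambda_t=L_t$. Thus, with $\bs=\bs(i)$,
\[
\Lambda_ty^{(i)}=\sum_{K\subseteq\Link(\bs,t)}c(\bs,K)\,L_K\Lambda_tz^{(i)}+\sum_{K\subseteq\Link(\bs,t)}c(\bs,K\cup\{t\})\,L_KL_tz^{(i)}.
\]
This row vanishes unless $\bs\subseteq\Omega$, and in that case $(\bs,t)$ consists of $n+1$ distinct vertices. The induction hypothesis and Proposition \ref{column} give
\[
\|A^Uy\|_p\lesssim\|A^Uz\|_p+\|A^Vz\|_p\lesssim\|z\|_p.
\]

\emph{The conditional term.} Every element of $W_\Gamma$ is a reduced product $g_1g_2$ with $\supp g_1\subseteq\Omega$ and $I(g_2)\subseteq U$. Hence $z=\sum_bz^bb$, where the $z^b$ are matrices over $\N\otimes(\F\cap\M_\Omega)$, and $b$ runs over a finite orthonormal family of elements $b\in\F_{g(b)}$ with $I(g(b))\subseteq U$.

We claim that $E_\Omega(bb'^*)=\delta_{bb'}1$. Indeed, let $(g(b),g(b'),f)$ be admissible with $\supp f\subseteq\Omega$. Then $uk$ and $vk$ are initial segments of $g(b)$ and $g(b')$ with all letters in $\Omega$. So they are trivial and $f=e$, and Lemma \ref{tripod} proves the claim. Let $\rho(z)$ be the matrix obtained by placing the $z^b$ side by side. The claim gives
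\[
\|\rho(z)\|_p=\|E_\Omega(zz^*)\|_{p/2}^{1/2}\le\|z\|_p.
\]

For $a\in\F\cap\M_\Omega$ and a clique $K\subseteq U$, we have $L_K(ab)=1_{K\subseteq I(g(b))}E_{\Link(K)}(a)\,b$. Therefore $y=\sum_by^bb$, where
\[
(y^b)^{(i)}=\sum_{K\subseteq I(g(b))}c(\bs(i),K)\,E_{\Link(K)}(z^b)^{(i)}.
\]
For each $b$ there are at most $2^\omega$ subsets $K$ of size $k$. Enumerating them writes the map $\rho(z)\mapsto\rho(y)$ as a sum of at most $2^\omega$ maps, in each of which a column $b$ is either deleted or assigned a single clique $K(b)$. Since $E_{\Link(K)}=\prod_{t\in K}E_{\Link(t)}$, each of these maps is a product of $k$ maps covered by Proposition \ref{stein} and the Schur multiplier $c(\bs(i),K(b))$. The latter is covered by Lemma \ref{schur}(ii). Hence
\[
\|E_\Omega(yy^*)\|_{p/2}^{1/2}=\|\rho(y)\|_p\lesssim\|\rho(z)\|_p\le\|z\|_p,
\]
and \eqref{LR} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
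(i) Put $c(K)=\sum_{J\subseteq K}(-1)^{|K\setminus J|}m(J)$. Then $|c(K)|\le2^\omega\|m\|_\infty$ and $H_m=\sum_Kc(K)L_K$. Apply Proposition \ref{main} with $n=0$.

(ii) Let $\phi$ and $x$ be as in the definition of $\kappa_p(\Gamma)$, and write $\phi x=[\phi(s,t)x_{st}]$. For a random partition $V=S\sqcup T$, the matrix $\phi x$ is four times the average of its $S\times T$ corners, because $\phi$ vanishes on the diagonal. So we fix a partition and assume that $x$ is supported on $S\times T$.

Put $m(\{s,t\})=\phi(s,t)$ for adjacent $s\in S$ and $t\in T$, and put $m=0$ on all other cliques. Let $d$ be the diagonal contraction with entries $a_s$. Then $dxd=[x_{st}\otimes a_sa_t]$ and $H_m(dxd)=d(\phi x)d$. The matrix $(\mathrm{id}\otimes\tau)\big(d^*H_m(dxd)d^*\big)$ has entries $\|a_s\|_2^2\|a_t\|_2^2\,\phi(s,t)x_{st}$. Hence $\|\phi x\|_p\le\eta^{-4}h_p(\M_\Gamma)\|x\|_p$.

Finally, restrict $\N$ to matrix algebras. The proof of (ii) is unchanged. The proof of (i) uses Schur multipliers only with coefficients in matrices over $\M_\Gamma$. By a theorem of Caspers \cite{Cas}, graph products preserve Connes embeddability, so we may embed $\M_\Gamma$ in a tracial ultraproduct of matrix algebras. The inequality defining $\kappa_p$ passes from matrix algebras to such ultraproducts, which proves the last assertion.
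\end{proof}

\begin{rem}\label{Baire}
If every $H_\varepsilon$ is bounded (resp.\ completely bounded) on $L_p$, then so is every $H_m$, uniformly for $\|m\|_\infty\le1$. Indeed, the norm of $H_\varepsilon$ is lower semicontinuous on the compact group $\{\pm1\}^{\Cliq(\Gamma)}$. By Baire's theorem it is bounded on a nonempty open set. Finitely many translates of this set cover the group, and $H_{\varepsilon\varepsilon'}=H_\varepsilon H_{\varepsilon'}$. The real and imaginary parts of $m$ are then handled by convexity.
\end{rem}

\begin{rem}\label{gap}
The restriction on $p$ in Theorem \ref{A}(i) enters only through the column estimate at the exponent $p/(p-2)$, which is used in Proposition \ref{reduction}. For a general graph we prove that estimate only up to $2p$. Proving it for all finite $r\ge2$, assuming only $\kappa_p(\Gamma)<\infty$, would remove the restriction.
\end{rem}

\section{Applications to particular graphs}\label{sec:appl}

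\subsection{Graphs of bounded out-degree}

\begin{proof}[Proof of Theorem \ref{B}]
The equivalence follows from Theorem \ref{A}, since bounds for all $p\ge5/2$ give bounds for all $1<p<\infty$ by duality and interpolation.

Suppose that a finite subgraph is oriented with out-degrees at most $N$. A symbol supported on its edges is a sum of $N$ symbols with at most one nonzero entry in each row and $N$ symbols with at most one nonzero entry in each column. Each of these acts as a projection onto a block diagonal followed by a diagonal multiplication. So $\kappa_p(\Gamma)\le2N$ for all $p$, and Theorem \ref{A}(i) applies.
\end{proof}

\subsection{Graphs without four-cycles}

\begin{proof}[Proof of Theorem \ref{C}(i)]
We repeat the computation behind \cite[Proposition 6.5]{Har} with general coefficients. Let $y=\phi x$, where $\phi$ is supported on the edges and $|\phi|\le1$. In the expansion of $\|y\|_4^4$ as the sum of the traces of $y_{st}y_{s't}^*y_{s't'}y_{st'}^*$, only terms with $s=s'$ or $t=t'$ occur. Hence
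\[
\|y\|_4^4=\sum_s\Big\|\sum_ty_{st}y_{st}^*\Big\|_2^2+\sum_t\Big\|\sum_sy_{st}^*y_{st}\Big\|_2^2-\sum_{s,t}\|y_{st}\|_4^4\le2\|x\|_4^4.
\]
So $\kappa_4(\Gamma)\le2^{1/4}$. Theorem \ref{A}(i), duality and interpolation give the range $4/3\le p\le4$.

The incidence graph of the projective plane over $\mathbb F_\ell$ has no four-cycle. It is $(\ell+1)$-regular on $n=2(\ell^2+\ell+1)$ vertices, so its adjacency matrix has $p$-norm at least $\ell+1$. For $p>2$, by \eqref{Kh}, some choice of signs on its entries gives $p$-norm at most $C_p(\ell+1)^{1/2}n^{1/p}$. Thus, already with scalar coefficients, the constant $\kappa_p$ of this graph is at least $c_p\ell^{1/2-2/p}$. For $p>4$ this is unbounded in $\ell$. The proof of Theorem \ref{A}(ii) and Remark \ref{Baire} show that some $H_\varepsilon$ is not completely bounded. The case $p<4/3$ follows by duality.
\end{proof}

\subsection{Complete bipartite graphs}

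\begin{proof}[Proof of Theorem \ref{C}(ii)]
By duality, let $p>2$. Enumerate one side of $\Gamma$ as $s_1,s_1',s_2,s_2',\dots$ and the other as $t_1,t_2,\dots$. We identify group elements with unitaries on $\ell_2(W_\Gamma)$. The $s_i'$ generate a $\mathrm{II}_1$ factor $\mathcal R$, which contains a unital copy of $\mathbb M_n$ with matrix units $e_{ij}$. Put
\[
u=\sum_{i\le n}s_ie_{ii},\qquad v=\sum_{j\le n}t_je_{jj}.
\]
Then $v$ is unitary, and $E_{\mathcal R}(u^*u)=1$.

Let $P_i$ be the projection onto the span of the words $g$ with $s_i\in I(g)$. These projections are mutually orthogonal. They satisfy $s_i=P_is_i+s_iP_i$, and $P_iaP_i=\tau(a)P_i$ for $a\in\mathcal R$. So $u=u_1+u_2$, where $u_1=\sum_iP_is_ie_{ii}$ and $u_2=\sum_is_iP_ie_{ii}$ satisfy $u_1^*u_1\le1$ and $u_2u_2^*\le1$. Hence $\|u\|\le2$.

Given $\phi$ with $|\phi|\le1$, let $m(\{s_i,t_j\})=\phi(i,j)$, and let $m=0$ elsewhere. For $x\in\mathbb M_n$ we have $uxv=\sum_{i,j}x_{ij}s_ie_{ij}t_j$, so $H_m(uxv)=u(\phi x)v$. Therefore
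\[
\|\phi x\|_p=\big\|E_{\mathcal R}\big(u^*H_m(uxv)v^*\big)\big\|_p\le4\,\|H_m\|_{L_p\to L_p}\|x\|_p.
\]
Taking for $x$ the Fourier matrix, as in Lemma \ref{schur}(i), gives $\|H_m\|_{L_p\to L_p}\ge\frac14n^{1/2-1/p}$ for a suitable $\phi$. Since $n$ is arbitrary, Remark \ref{Baire} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cas} M.~Caspers, \emph{Connes embeddability of graph products}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{19} (2016); arXiv:1506.01873.

\bibitem{CF} M.~Caspers and P.~Fima, \emph{Graph products of operator algebras}, J. Noncommut. Geom. \textbf{11} (2017), 367--411.

\bibitem{Cot} M.~Cotlar, \emph{A unified theory of Hilbert transforms and ergodic theorems}, Rev. Mat. Cuyana \textbf{1} (1955), 105--167.

\bibitem{GPX} A.~Gonz\'alez-P\'erez, J.~Parcet and R.~Xia, \emph{Noncommutative Cotlar identities for groups acting on tree-like structures}, preprint, 2022.

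\bibitem{Har} A.~Harcharras, \emph{Fourier analysis, Schur multipliers on $S^p$ and non-commutative $\Lambda(p)$-sets}, Studia Math. \textbf{137} (1999), 203--260.

\bibitem{HNO} A.~Harcharras, S.~Neuwirth and K.~Oleszkiewicz, \emph{Lacunary matrices}, Indiana Univ. Math. J. \textbf{50} (2001), 1675--1689.

\bibitem{JPX} M.~Junge, J.~Parcet and Q.~Xu, \emph{Rosenthal type inequalities for free chaos}, Ann. Probab. \textbf{35} (2007), 1374--1437.

\bibitem{JX} M.~Junge and Q.~Xu, \emph{Noncommutative Burkholder/Rosenthal inequalities}, Ann. Probab. \textbf{31} (2003), 948--995.

\bibitem{LX} X.-Q.~Lu and R.~Xia, \emph{Hilbert transforms on graph products of finite von Neumann algebras}, arXiv:2607.00194, 2026.

\bibitem{LP} F.~Lust-Piquard, \emph{In\'egalit\'es de Khintchine dans $C_p$ $(1<p<\infty)$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{303} (1986), 289--292.

\bibitem{LPP} F.~Lust-Piquard and G.~Pisier, \emph{Non commutative Khintchine and Paley inequalities}, Ark. Mat. \textbf{29} (1991), 241--260.

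\bibitem{MR} T.~Mei and \'E.~Ricard, \emph{Free Hilbert transforms}, Duke Math. J. \textbf{166} (2017), 2153--2182.

\bibitem{MRX} T.~Mei, \'E.~Ricard and Q.~Xu, \emph{A H\"ormander--Mikhlin multiplier theory for free groups and amalgamated free products of von Neumann algebras}, arXiv:2103.04368.

\bibitem{Pis} G.~Pisier, \emph{Holomorphic semi-groups and the geometry of Banach spaces}, Ann. of Math. (2) \textbf{115} (1982), 375--392.

\bibitem{PX} G.~Pisier and Q.~Xu, \emph{Non-commutative $L^p$-spaces}, Handbook of the geometry of Banach spaces, Vol.~2, North-Holland, 2003, 1459--1517.

\end{thebibliography}
\end{document}
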